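\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\divo}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dx}{\,dx}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of borderline gradient continuity for minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baroni, Kuusi and Mingione that local minimisers of non-differentiable functionals
\[
w\mapsto\int_\Omega f(x,w,Dw)\dx+\int_\Omega w\mu\dx
\]
with $p$-growth are of class $C^1$ when $\mu\in L(n,1)$ and $f$ satisfies a Dini condition in $x$. The proof treats all $p>1$ at once. It needs no reverse H\"older inequality, no comparison across two scales and no exit time.
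\end{abstract}

\maketitle

\section{Introduction}

This paper contains a short proof of the borderline $C^1$-regularity theorem for minimisers due to Baroni, Kuusi and Mingione \cite{BKM}. The prototype of that theorem is linear. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. A measurable function $\mu$ belongs to the Lorentz space $L(n,1)$ when
\begin{equation}\label{lorentz}
\int_0^\infty|\{x\in\Omega:|\mu(x)|>\tau\}|^{1/n}\,d\tau<\infty .
\end{equation}
Stein \cite{St} showed that functions with gradient in $L(n,1)$ are continuous, and it follows that solutions to $\Delta u=\mu$ are $C^1$ under \eqref{lorentz}. Kuusi and Mingione \cite{KM1,KM2} found that the same condition works for the $p$-Laplacian. In \cite{BKM} the equation is replaced by minimality for
\begin{equation}\label{functional}
\F(w,\Omega):=\int_\Omega f(x,w,Dw)\dx+\int_\Omega w\mu\dx .
\end{equation}
The integrand $f:\Omega\times\R\times\R^n\to\R$ is required to satisfy, for all values of the variables,
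\begin{equation}\label{ass}
\begin{cases}
f(x,u,\cdot)\ \text{is of class }C^2,\\[2pt]
\nu(s+|\xi|)^p\le f(x,u,\xi)\le L(s+|\xi|)^p,\\[2pt]
\nu(s+|\xi|)^{p-2}|\zeta|^2\le\langle\partial^2f(x,u,\xi)\zeta,\zeta\rangle\le L(s+|\xi|)^{p-2}|\zeta|^2,\\[2pt]
|f(x_1,u_1,\xi)-f(x_2,u_2,\xi)|\le\tilde L\big[\omega(|x_1-x_2|)+|u_1-u_2|^\alpha\big](s+|\xi|)^p .
\end{cases}
\end{equation}
Here $p>1$, $0<\nu\le1\le L$, $\tilde L\ge0$, $s\in[0,1]$, $\alpha\in(0,1]$, and $\omega:[0,\infty)\to[0,1]$ is non-decreasing with $\omega(0)=0$. The symbol $\partial$ denotes differentiation in $\xi$. When $s=0$, second derivatives are only required for $\xi\ne0$.

We call $u\in W^{1,p}_{\rm loc}(\Omega)$ a \emph{local minimiser} if $\F(u,\operatorname{supp}\varphi)\le\F(u+\varphi,\operatorname{supp}\varphi)$ whenever $\varphi\in W^{1,p}(\Omega)$ has compact support in $\Omega$. Since $f$ is only H\"older continuous in its second argument, $u$ need not solve an Euler--Lagrange equation. The main result of \cite{BKM} is the following.

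\begin{Theorem}\label{main}
Let $u$ be a local minimiser of \eqref{functional}, with $f$ as in \eqref{ass} and $\mu\in L(n,1)$. If
\begin{equation}\label{dinihalf}
\int_0^1\omega(\rho)^{1/2}\,\frac{d\rho}{\rho}<\infty ,
\end{equation}
then $Du$ is continuous in $\Omega$.
\end{Theorem}

The square root can be dropped when $\omega$ also controls the dependence of $\partial f$ on $x$, that is, when
\begin{equation}\label{further}
|\partial f(x_1,u,\xi)-\partial f(x_2,u,\xi)|\le\tilde L\,\omega(|x_1-x_2|)(s+|\xi|)^{p-1}.
\end{equation}
This is the second theorem of \cite{BKM}. There $\partial f$ is also assumed H\"older continuous in $u$, which we shall not need.

\begin{Theorem}\label{second}
Let $u$ be a local minimiser of \eqref{functional}, with $f$ as in \eqref{ass} and \eqref{further}, and $\mu\in L(n,1)$. If
\begin{equation}\label{dini}
\int_0^1\omega(\rho)\,\frac{d\rho}{\rho}<\infty ,
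\end{equation}
then $Du$ is continuous in $\Omega$.
\end{Theorem}

The main difficulty is the following. Condition \eqref{lorentz} makes certain scaled averages of $\mu$ summable along geometric sequences of radii. For $p>2$, however, the plain comparison of $u$ with the minimiser of a frozen functional yields these averages raised to a power smaller than one. In \cite{BKM} the first power is restored by means of a reverse H\"older inequality for $Du$, comparison maps on two consecutive scales, and a pointwise lower bound for the gradient of the coarser one. That lower bound is available only where $Du$ is not too small. One therefore needs an exit time argument to bound $Du$, and then a second iteration, along chains of non-degenerate scales, to prove its continuity. The range $p<2$ has its own comparison lemma.

We avoid all these steps by two observations. Put $V(\xi)=(s+|\xi|)^{(p-2)/2}\xi$. For a ball $B$ of radius $r$, let $a(B)$ and $E(B)$ be the mean and the $L^2$ mean oscillation of $V(Du)$ on $B$, and let $M(B)=s^{p/2}+|a(B)|+E(B)$. The first observation is that, if we push $a(B)$ away from the origin by the distance $E(B)$, we obtain a reference point which is never degenerate. Linearising around it takes one application of H\"older's inequality. The outcome is an inequality valid on \emph{every} ball,
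\begin{equation}\label{intro}
M(B)\big[E(\delta B)-\tfrac12E(B)\big]\le\eta(r)\big[1+M(B)^2\big],
\end{equation}
where $\delta$ is fixed and $\eta$ is summable along geometric sequences. The degeneracy now shows only in the factor $M(B)$ on the left.

The second observation disposes of this factor. By \eqref{intro}, the balls in the target space with centre $a(\delta^jB)$ and radius a large multiple of $E(\delta^jB)$ are nested, up to errors of size $\eta(1+M^2)/M$. The map $b\mapsto|b|b$ has Lipschitz constant of order $M$ on these balls. Their images are therefore nested up to errors $\eta(1+M^2)$, and both boundedness and continuity of $Du$ follow by summation.

Let us describe the background of the argument. The freezing method goes back to Giaquinta and Giusti \cite{GG2}. Lemma \ref{comparison} below is essentially the first comparison estimate of \cite{BKM}, and Lemma \ref{summable} is a variant of \cite[Lemma 1]{KM2}; we prove both. The idea of linearising a comparison estimate at the price of a small multiple of the oscillation of $V(Du)$ is taken from the work on the $p$-Laplace system in \cite{DKS,BCDKS}, where it is carried out with shifted power functions and followed by a separate analysis of degenerate and non-degenerate balls. Excess functionals of this type are combined with $L(n,1)$ data in \cite{DF}, through exit times and chains of scales. Other iteration schemes for gradient continuity can be found in \cite{DZ} for $p<2$ and in \cite{HLO,LO}, while \cite{DKM1,DKM2} estimate the derivatives of the flux for autonomous problems; these papers rely on an equation or a variational inequality. For minimisers with variable growth exponent see \cite{Ok}. We have not seen the iteration of Section \ref{bounds} elsewhere.

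From regularity theory we use three classical facts, all stated in Section \ref{prelim}: the H\"older continuity of minimisers, the $C^{1,\beta}$ estimate for homogeneous equations without coefficients, and the De Giorgi--Nash theorem.

\section{Preliminary material}\label{prelim}

\subsection{Notation}
If $B=B_r(x_0)$ is an open ball, then $\delta B:=B_{\delta r}(x_0)$. All norms on balls are averaged:
\[
(\phi)_B:=\fint_B\phi\dx,\qquad\|\phi\|_{k,B}:=\Big(\fint_B|\phi|^k\dx\Big)^{1/k}.
\]
We recall that $z\mapsto\|\phi-z\|_{2,B}$ is minimal at $z=(\phi)_B$, and that $\|\phi\|_{2,\delta B}\le\delta^{-n/2}\|\phi\|_{2,B}$ for $\delta\le1$. The letter $c$ denotes a constant which may change at each occurrence. In this section it depends only on $n,p,\nu,L$, unless otherwise stated. We write $X\approx Y$ for $X/c\le Y\le cX$. Two exponents $t,q$ are fixed throughout by
\begin{equation}\label{exponents}
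\frac1t=\frac12+\frac1{2p},\qquad\frac1q=1-\frac1t+\frac1n .
\end{equation}
Thus $1<t<\min\{2,p\}$ and $1<q<n$, and $q$ is conjugate to the Sobolev exponent $t^*=nt/(n-t)$.

\subsection{Lorentz spaces}
We extend $\mu$ by zero outside $\Omega$ and set
\[
m(r):=\sup_{x\in\R^n}\,r\,\|\mu\|_{q,B_r(x)} .
\]

\begin{Lemma}\label{summable}
If $\mu\in L(n,1)$, then $\mu\in L^n$ and $\sum_{j\ge0}m(\delta^jR)<\infty$ for all $R>0$ and $\delta\in(0,1)$.
\end{Lemma}

\begin{proof}
Let $\varrho_\tau$ be the radius of a ball with the same measure as $\{|\mu|>\tau\}$, so that \eqref{lorentz} reads $\int_0^\infty\varrho_\tau\,d\tau<\infty$. Minkowski's inequality, applied to $|\mu|=\int_0^\infty\mathbf 1_{\{|\mu|>\tau\}}\,d\tau$, gives $\mu\in L^n$ and
\[
m(r)\le\int_0^\infty r\min\{1,(\varrho_\tau/r)^{n/q}\}\,d\tau .
\]
Sum the integrand over $r=\delta^jR$. The radii $r\le\varrho_\tau$ contribute at most $\varrho_\tau/(1-\delta)$. Since $q<n$, the others contribute at most $\varrho_\tau/(1-\delta^{n/q-1})$.
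\end{proof}

\subsection{The map $V$}
The map $V(\xi):=(s+|\xi|)^{(p-2)/2}\xi$, with $V(0):=0$, is a homeomorphism of $\R^n$. It satisfies the elementary relations
\begin{align}
|V(\zeta)-V(\xi)|&\approx(s+|\xi|+|\zeta|)^{(p-2)/2}|\zeta-\xi|,\label{V1}\\
s^{p/2}+|V(\xi)|&\approx(s+|\xi|)^{p/2};\label{V2}
\end{align}
for the first see, for example, \cite[Lemma 3]{DE}.

From now on $h$ denotes a frozen integrand, $h=f(x_0,u_0,\cdot)$ for some $(x_0,u_0)\in\Omega\times\R$. It is convex and $C^1$, and hence $|\partial h(\xi)|\le c(s+|\xi|)^{p-1}$ by \eqref{ass}$_2$. Moreover,
\begin{equation}\label{convex}
|V(\zeta)-V(\xi)|^2\le c\big[h(\zeta)-h(\xi)-\langle\partial h(\xi),\zeta-\xi\rangle\big].
\end{equation}
This follows from Taylor's formula, \eqref{ass}$_3$ and \eqref{V1}, because $s+|z|\approx s+|\xi|+|\zeta|$ for $z$ in the quarter of the segment $[\xi,\zeta]$ next to the endpoint of larger modulus. Segments through the origin are covered by continuity.

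\subsection{H\"older continuity of minimisers}
We use the following result of Giaquinta and Giusti \cite{GG1}; see \cite[Chapter 7]{G}. The integrability required there of the lower order coefficient holds because $n>n/p$.

\begin{Theorem}\label{holder}
Let $F$ be a Carath\'eodory function such that
\[
\nu|\xi|^p-k(x)(1+|w|^p)\le F(x,w,\xi)\le L_0|\xi|^p+k(x)(1+|w|^p)
\]
for a constant $L_0$ and a function $0\le k\in L^n(\Omega)$. Then every local minimiser of $\int_\Omega F(x,w,Dw)\dx$ is H\"older continuous on each compact subset of $\Omega$.
\end{Theorem}

Since $|w|\le1+|w|^p$ and $\mu\in L^n$, the theorem applies to $F=f+w\mu$, with $k=2^pL+|\mu|$.

\subsection{Estimates for frozen functionals}
Let $B$ be a ball of radius $r$, and let $v\in W^{1,p}(B)$ be a weak solution to
\begin{equation}\label{euler}
\divo\partial h(Dv)=0\qquad\text{in }B .
\end{equation}
The classical $C^{1,\beta}$ estimate \cite{DB,Ma,Li} states that, for some $\beta=\beta(n,p,\nu,L)\in(0,1)$,
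\begin{equation}\label{C1beta}
|Dv(x)|+r^\beta\,\frac{|Dv(x)-Dv(y)|}{|x-y|^\beta}\le c\,\|s+|Dv|\|_{p,B}\qquad\text{for distinct }x,y\in\tfrac12B .
\end{equation}
The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} concerns weak solutions $w\in W^{1,2}(\frac14B)$ to $\divo(A(x)Dw)=0$, where $A$ is measurable and symmetric, with eigenvalues between two positive constants. It states that
\begin{equation}\label{DGN}
\osc_{\delta B}w\le c\,\delta^{\beta}\|w\|_{2,\frac14B}\qquad\text{for }0<\delta\le\tfrac18 ,
\end{equation}
with $c$ and $\beta>0$ depending only on $n$ and on the ratio of those constants. In our application the ratio depends only on $p,\nu,L$, and we let $\beta$ be the smaller of the two exponents.

Together these estimates give an oscillation bound for $V(Dv)$. Bounds of this kind are well known (see \cite{DSV} for radial integrands), and the alternative used to prove them goes back to \cite{Ur,Uh}.

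\begin{Lemma}\label{decay}
Let $v$ solve \eqref{euler}. Let $\xi\in\R^n$ be such that $\lambda:=s+|\xi|>0$ and $\|s+|Dv|\|_{p,B}\le\Lambda\lambda$ for some $\Lambda\ge1$. Then, with $c=c(n,p,\nu,L,\Lambda)$,
\[
\osc_{\delta B}V(Dv)\le c\,\delta^{\beta/2}\|V(Dv)-V(\xi)\|_{2,B}\qquad\text{for }0<\delta\le\tfrac18 .
\]
\end{Lemma}

\begin{proof}
Suppose first that $Dv$ maps $\frac12B$ into the convex set $\mathcal K:=\{\zeta:|\zeta-\xi|\le\lambda/2\}$, on which $s+|\zeta|\approx\lambda$. For $0<\tau<r/4$ and $1\le i\le n$, the function $w(x):=[v(x+\tau e_i)-v(x)]/\tau-\xi_i$ solves $\divo(ADw)=0$ in $\frac14B$, where
\[
A(x):=\int_0^1\partial^2h\big(\theta Dv(x+\tau e_i)+(1-\theta)Dv(x)\big)\,d\theta .
\]
The eigenvalues of $A$ are comparable to $\lambda^{p-2}$, with constants depending only on $p,\nu,L$. Applying \eqref{DGN} and letting $\tau\to0$, we get $\osc_{\delta B}Dv\le c\delta^\beta\|Dv-\xi\|_{2,\frac14B}$. By \eqref{V1}, the map $V$ multiplies distances in $\mathcal K$ by a factor comparable to $\lambda^{(p-2)/2}$, and the claim follows.

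Otherwise $|Dv-\xi|>\lambda/2$ at some point of $\frac12B$. The right-hand side of \eqref{C1beta} is at most $c\lambda$, so $\lambda/4\le|Dv-\xi|\le c\lambda$ on a subset of $\frac12B$ of measure at least $|B|/c$. Hence $\lambda^{p/2}\le c\|V(Dv)-V(\xi)\|_{2,B}$ by \eqref{V1}. On the other hand, \eqref{V1} implies $|V(\zeta)-V(\zeta')|^2\le c(s+|\zeta|+|\zeta'|)^{p-1}|\zeta-\zeta'|$, so \eqref{C1beta} gives $\osc_{\delta B}V(Dv)\le c\delta^{\beta/2}\lambda^{p/2}$. The claim follows again.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{second}: estimates on one ball}\label{oneball}

Fix an open set $\Omega'\Subset\Omega$. By Theorem \ref{holder} there are $H,\gamma>0$ such that $\osc_Bu\le Hr^\gamma$ for every ball $B\subset\Omega'$ of radius $r$. From now on the constants $c$ may also depend on $\tilde L$, $\alpha$ and $H$. We put
\[
\sigma(r):=\begin{cases}
\omega(r)^{1/2}+r^{\alpha\gamma/2}&\text{for Theorem \ref{main}},\\
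\omega(r)+r^{\alpha\gamma/2}&\text{for Theorem \ref{second}}.
\end{cases}
\]
As $\omega$ is non-decreasing, Lemma \ref{summable} and the relevant Dini condition, \eqref{dinihalf} or \eqref{dini}, give
\begin{equation}\label{sum}
\sum_{j\ge0}\big[\sigma(\delta^jR)+m(\delta^jR)\big]<\infty\qquad\text{for all }R>0,\ \delta\in(0,1).
\end{equation}
For a ball $B=B_r(x_0)\subset\Omega'$ we define
\[
a(B):=(V(Du))_B,\qquad E(B):=\|V(Du)-a(B)\|_{2,B},\qquad M(B):=s^{p/2}+|a(B)|+E(B).
\]
In this section $B$ is fixed, and we write $a,E,M$ for these quantities.

\subsection{A comparison estimate}
Let $h:=f(x_0,u(x_0),\cdot)$, let $v$ be the minimiser of $\int_Bh(Dw)\dx$ in $u+W^{1,p}_0(B)$, and set
\[
G:=\|V(Du)-V(Dv)\|_{2,B}.
\]
The minimality of $v$, \eqref{ass}$_2$ and \eqref{V2} give
\begin{equation}\label{energy}
\fint_B(s+|Dv|)^p\dx\le\frac L\nu\fint_B(s+|Du|)^p\dx\le cM^2 .
\end{equation}
The function $v$ solves \eqref{euler}. Testing with $(v-\sup_Bu)_+$ and $(\inf_Bu-v)_+$, and using the strict monotonicity of $\partial h$, we find $\inf_Bu\le v\le\sup_Bu$. Therefore
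\begin{equation}\label{maxprinc}
|w-u(x_0)|\le Hr^\gamma\quad\text{in }B,\qquad\text{for }w\in\{u,v\}.
\end{equation}

\begin{Lemma}\label{comparison}
We have $G^2\le c\,\sigma(r)^2M^2+c\,m(r)\|Du-Dv\|_{t,B}$.
\end{Lemma}

\begin{proof}
By the minimality of $u$ and the inequalities of H\"older and Sobolev,
\[
\fint_B\big[f(x,u,Du)-f(x,v,Dv)\big]\dx\le\|\mu\|_{q,B}\|u-v\|_{t^*,B}\le c\,m(r)\|Du-Dv\|_{t,B}.
\]
Let $g(x,\zeta):=h(\zeta)-f(x,u(x_0),\zeta)$. By \eqref{ass}$_4$ and \eqref{maxprinc},
\[
|h(Dw)-g(x,Dw)-f(x,w,Dw)|\le c\,r^{\alpha\gamma}(s+|Dw|)^p\qquad\text{for }w\in\{u,v\}.
\]
We use \eqref{convex} and \eqref{euler}, and then the last two displays and \eqref{energy}, to get
\begin{align*}
G^2&\le c\fint_B\big[h(Du)-h(Dv)\big]\dx\\
&\le c\fint_B|g(x,Du)-g(x,Dv)|\dx+c\,r^{\alpha\gamma}M^2+c\,m(r)\|Du-Dv\|_{t,B}.
\end{align*}
By \eqref{ass}$_4$ and \eqref{energy}, the last integral is at most $c\,\omega(r)M^2$. This settles the case of Theorem \ref{main}. Under \eqref{further}, the mean value theorem and \eqref{V1} give instead
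\begin{align*}
|g(x,Du)-g(x,Dv)|&\le c\,\omega(r)(s+|Du|+|Dv|)^{p-1}|Du-Dv|\\
&\le c\,\omega(r)(s+|Du|+|Dv|)^{p/2}|V(Du)-V(Dv)| .
\end{align*}
The integral is then at most $c\,\omega(r)MG$, and Young's inequality concludes the proof.
\end{proof}

\subsection{Reduction of the excess}

\begin{Proposition}\label{onestep}
There are constants $\delta\in(0,1/8]$ and $c$ such that, for every ball $B\subset\Omega'$ of radius $r$,
\begin{equation}\label{key}
M(B)\big[E(\delta B)-\tfrac12E(B)\big]\le c\,\big[\sigma(r)+m(r)\big]\big[1+M(B)^2\big].
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $E>0$, since otherwise $E(\delta B)=0$. Write $a=|a|e$ with $|e|=1$, and define $\xi\in\R^n$ and $\lambda>0$ by
\[
V(\xi)=a+Ee,\qquad\lambda:=s+|\xi| .
\]
Then $s^{p/2}+|V(\xi)|=M$, so $\lambda^{p/2}\approx M$ by \eqref{V2}. From \eqref{energy} and the triangle inequality we obtain, for $w\in\{u,v\}$,
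\begin{equation}\label{slope}
\|s+|Dw|\|_{p,B}\le c\lambda,\qquad\|V(Dw)-V(\xi)\|_{2,B}\le2E+G .
\end{equation}
By \eqref{V1}, and because $p>1$,
\begin{align*}
|Dw-\xi|&\le c\,(\lambda+|Dw|)^{1-p/2}|V(Dw)-V(\xi)|\\
&\le c\,\lambda^{(1-p)/2}(\lambda+|Dw|)^{1/2}|V(Dw)-V(\xi)| .
\end{align*}
H\"older's inequality with $\frac1t=\frac1{2p}+\frac12$ and \eqref{slope} now give $\|Dw-\xi\|_{t,B}\le c\lambda^{1-p/2}(E+G)$. Using this for both $w=u$ and $w=v$, we find
\[
\|Du-Dv\|_{t,B}\le c\,M^{2/p-1}(E+G).
\]
Put $P:=\sigma(r)M+m(r)M^{2/p-1}$. Lemma \ref{comparison} yields $G^2\le cP^2+cP(E+G)$, and so, by Young's inequality,
\begin{equation}\label{linear}
G\le\eps E+cP/\eps\qquad\text{for every }\eps\in(0,1).
\end{equation}
In view of \eqref{slope}, Lemma \ref{decay} applies to $v$ with a constant $c_1=c_1(n,p,\nu,L)$. Hence, for $0<\delta\le1/8$,
\[
E(\delta B)\le\osc_{\delta B}V(Dv)+\delta^{-n/2}G\le2c_1\delta^{\beta/2}E+(c_1+\delta^{-n/2})G .
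\]
Fix $\delta$ with $2c_1\delta^{\beta/2}\le1/4$, and then $\eps$ with $(c_1+\delta^{-n/2})\eps\le1/4$. By \eqref{linear} we get $E(\delta B)\le\frac12E+cP$. It remains to multiply by $M$ and to note that $M^{2/p}\le1+M^2$.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{second}: gradient bounds}\label{bounds}

The rest of the proof uses only \eqref{sum} and \eqref{key}. Let $\delta$ be as in Proposition \ref{onestep}. Fix an open set $\Omega''\Subset\Omega'$ and a radius $R>0$ such that $B_R(x)\subset\Omega'$ for all $x\in\Omega''$. For $x\in\Omega''$ and $j\ge0$, let $a_j,E_j,M_j$ be the values of $a,E,M$ on the ball $B_j:=B_{\delta^jR}(x)$. All constants below are independent of $x$ and $j$. Set
\[
K:=2\delta^{-n/2},\qquad d_j:=\big(E_{j+1}-\tfrac12E_j\big)_+,\qquad\eta_j:=\sigma(\delta^jR)+m(\delta^jR).
\]
The numbers $\eta_j$ do not depend on $x$, and $\sum\eta_j<\infty$ by \eqref{sum}. Both $|a_{j+1}-a_j|$ and $E_{j+1}$ are at most $\|V(Du)-a_j\|_{2,B_{j+1}}\le\delta^{-n/2}E_j$. Together with \eqref{key}, this gives
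\begin{equation}\label{three}
|a_{j+1}-a_j|\le\tfrac12KE_j,\qquad d_j\le cM_j,\qquad M_jd_j\le c\,\eta_j(1+M_j^2).
\end{equation}

In the target space $\R^n$ we consider the closed balls and the homeomorphism
\[
\D_j:=\{b:|b-a_j|\le KE_j\},\qquad T(b):=|b|\,b .
\]
Note that $|T(b)-T(b')|\le(|b|+|b'|)|b-b'|$. For $z\in\R^n$ let
\[
\Phi_j(z):=\max_{b\in\D_j}|T(b)-z| .
\]

\begin{Lemma}\label{monotone}
For all $z\in\R^n$ and $j\ge0$, with $c$ independent of $z$,
\[
\Phi_{j+1}(z)\le\Phi_j(z)+c\,\eta_j(1+M_j^2).
\]
\end{Lemma}

\begin{proof}
If $b\in\D_{j+1}$, then by \eqref{three}
\[
|b-a_j|\le KE_{j+1}+\tfrac12KE_j\le KE_j+Kd_j .
\]
So there is $b'\in\D_j$ with $|b-b'|\le Kd_j$. Using \eqref{three} again, we have $|b|+|b'|\le cM_j$ and
\[
|T(b)-T(b')|\le cM_jd_j\le c\,\eta_j(1+M_j^2).\qedhere
\]
\end{proof}

We first take $z=0$. Since $\Phi_j(0)=(|a_j|+KE_j)^2$ and $s\le1$, we have $1+M_j^2\le3[1+\Phi_j(0)]$. Lemma \ref{monotone} therefore gives
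\[
1+\Phi_{j+1}(0)\le(1+c\,\eta_j)\big[1+\Phi_j(0)\big].
\]
The product $\prod(1+c\,\eta_j)$ converges, and $\Phi_0(0)\le cR^{-n}\int_{\Omega'}|V(Du)|^2\dx$. Consequently
\begin{equation}\label{bounded}
M_j\le C\qquad\text{for all }j\ge0\text{ and }x\in\Omega''.
\end{equation}
Here and below $C$ may also depend on $u$, $R$ and $\sum\eta_j$. In particular, $Du$ is bounded in $\Omega''$.

\section{Proof of Theorems \ref{main}--\ref{second}: gradient continuity}

By \eqref{three} and \eqref{bounded} we have $d_j^2\le cM_jd_j\le C\eta_j$. The bounded sequence $\bar E_j:=\sup_{x\in\Omega''}E_j$ thus satisfies
\[
\bar E_{j+1}\le\tfrac12\bar E_j+C\eta_j^{1/2}.
\]
Taking upper limits, we see that $\bar E_j\to0$.

Now let $k>j$, and apply Lemma \ref{monotone} with $z=T(a_j)$ at the indices $j,\dots,k-1$. Since $a_k\in\D_k$, we obtain from \eqref{bounded}
\[
|T(a_k)-T(a_j)|\le\Phi_k(z)\le\Phi_j(z)+C\sum_{i\ge j}\eta_i\le C\bar E_j+C\sum_{i\ge j}\eta_i .
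\]
The right-hand side does not depend on $x$ and tends to zero as $j\to\infty$. The functions $x\mapsto T(a_j)$, which are continuous, therefore converge uniformly in $\Omega''$. By Lebesgue's differentiation theorem their limit equals $T(V(Du))$ almost everywhere. As $T\circ V$ is a homeomorphism of $\R^n$, the gradient $Du$ has a continuous representative in $\Omega''$. The sets $\Omega''\Subset\Omega'\Subset\Omega$ were arbitrary, so Theorems \ref{main} and \ref{second} are proved.\qed

\end{document}
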